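\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\GG}{\mathfrak G}
\newcommand{\HH}{\mathfrak H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{The Moduli Space of Surfaces with $p_g=q=1$, $K^2=4$\\ and Genus 3 Albanese Fibration}
\author{Claude}
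\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all components of the Gieseker moduli space $\M^{4,3}_{1,1}$ of minimal surfaces with $p_g=q=1$ and $K^2=4$ whose Albanese fibres have genus 3. There are exactly five connected components. Each of them is irreducible, and their dimensions are $5,4,4,4,3$.
\end{abstract}

\section{Introduction}

Let $S$ be a minimal surface of general type with $p_g=q=1$. Its Albanese map $f:S\to B$ is a fibration over an elliptic curve, and $K_S^2$ and the genus of $f$ do not change under deformation. For $K^2\le 3$ all components of the moduli space are known, by work of Catanese \cite{Cat}, Horikawa \cite{Hor}, Catanese--Ciliberto \cite{CC91,CC93} and Catanese--Pignatelli \cite{CP}. For $K^2=4$ and genus 2, eight irreducible components were constructed by Pignatelli \cite{Pig}.

We consider the moduli space $\M^{4,3}_{1,1}$ for $K^2=4$ and genus 3. Isotrivial examples were given by Polizzi \cite{Pol}. Ling \cite{Lin} classified the surfaces for which $f$ is hyperelliptic and $f_*\omega_S$ is decomposable, and showed that they lie in two irreducible components, of dimensions 5 and 4. Later Ling and L\"u \cite[Section 3.1]{LL} proved that a nonhyperelliptic Albanese fibration of slope 4 is bielliptic whenever $f_*\omega_S$ has a unitary summand. These results leave open the case where $f_*\omega_S$ is indecomposable.

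We remove both hypotheses of \cite{Lin}. The types in the following statement are defined in Definition \ref{types}.

\begin{theorem}\label{main}
$\M^{4,3}_{1,1}$ has exactly five connected components $\M_1,\dots,\M_5$, and each is irreducible.
\begin{enumerate}
\item $\M_1$ and $\M_2$ have dimensions $5$ and $4$. They consist of the surfaces with $f_*\omega_S$ decomposable, and they are the two components found in \cite{Lin}.
\item $\M_3$ and $\M_4$ have dimension $4$. They consist of the surfaces of split type. Their canonical models are finite covers of degree $4$ of elliptic ruled surfaces, with even and odd invariant respectively.
\item $\M_5$ has dimension $3$. It consists of the surfaces of nonsplit type.
\end{enumerate}
The general surface in each component has a nonhyperelliptic Albanese fibration.
\end{theorem}

In section 2 we attach an extension class $\xi_S$ to $S$ and compute it in terms of binary forms. We start from the description of genus 3 fibrations in \cite{CP,Mur}, and we use the Heisenberg group as in \cite{CC93}.

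In section 3 we treat the decomposable case. The reduction to a bielliptic surface used there is due to Ling and L\"u.

In section 4 we classify the surfaces with $\xi_S=0$.

Section 5, on the surfaces with $\xi_S\ne0$, is the main part. For fixed $B$, the classes $\xi_S$ of any component sweep out at least a surface in $\PP^3$. The component therefore meets certain lines, over which the equations can be solved. We list these solutions and join them through smooth points.

\medskip
\noindent\textbf{Notation and conventions.}
The ground field is $\C$. From now on $S$ is a surface in $\M^{4,3}_{1,1}$, $S'$ is its canonical model, and $V_n:=f_*\omega_S^{\otimes n}$, so that $\deg V_n=2n(n-1)+1$. We use Atiyah's results \cite{Ati} on bundles over elliptic curves freely. We fix an origin $0\in B$. A bar denotes pull-back by $z\mapsto -z$, and $[z_1,z_2,z_3]$ is the divisor with points $z_i$. The group of order 8 formed by the maps $z\mapsto\pm z+e$, $e\in B[2]$, is denoted by $\GG$. Finally, $H_d$ is the space of binary forms of degree $d$, written as polynomials in $x$.

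\section{The relative canonical algebra}

\subsection{The extension class}

Every fibre of $f$ is 2-connected \cite[Section 2]{Lin}. Hence a fibre of $S'$ is a plane quartic or a double cover of a conic, and the relative canonical algebra is locally
\begin{equation}\label{local}
\OO_B[X_0,X_1,X_2,Y]/(\tau Y-Q,\ Y^2-Q_4),\qquad \deg X_i=1,\quad \deg Y=2
\end{equation}
(see \cite{CP,Mur}). Here $Q$ and $Q_4$ are forms of degrees 2 and 4 in the $X_i$, and $\tau\in\OO_B$ and $Q$ have no common zero on $B$. If $f$ is hyperelliptic, then $\tau=0$. Otherwise $\tau$ has exactly one zero $p$, which is simple, because $\deg V_2-\deg S^2V_1=1$.

The kernel $\mathcal I$ of the surjection $S^2V_2\to V_4$ is spanned by the Veronese relations and by $Y^2-Q_4$. This gives an exact sequence of vector bundles
\begin{equation}\label{ext}
0\to S^2(\wedge^2V_1)\to\mathcal I\to\LL\to0,
\end{equation}
where $\LL$ is a line bundle of degree $35-25-8=2$. Let $\xi_S$ be its extension class.

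\begin{defn}\label{types}
$S$ is of \emph{decomposable type} if $V_1$ is decomposable. Otherwise it is of \emph{split type} if $\xi_S=0$, and of \emph{nonsplit type} if $\xi_S\neq0$.
\end{defn}

The number of summands of $V_1$ is a topological invariant \cite{CC91}, so the first condition is open and closed. If $V_1$ is indecomposable, then $\xi_S$ lies in a space of constant dimension 4. So being of split type is a closed condition.

For the rest of this section $V_1$ is indecomposable. Choose $\N$ with $\N^2=\LL$ and put
\[
\E=\wedge^2V_1\otimes\N^{-1},\qquad \F=\wedge^2\E,\qquad \W=S^2V_1\otimes\N^{-1},\qquad \V=V_2\otimes\N^{-1}.
\]
The bundles $\E$ and $\F$ are stable of rank 3, with degrees $-1$ and $-2$.

\subsection{The symmetric product $B^{(3)}$ and binary forms}

Given $0\ne\eta\in B[2]$, we can write $B$ as
\[
y^2=(x^2-\lambda)(x^2-\lambda^{-1})=x^4-2\alpha x^2+1,\qquad \lambda=x(0)^2\neq0,\pm1,
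\]
so that $\bar x=x$, translation by $\eta$ is $(x,y)\mapsto(-x,-y)$, and the other two points of order 2 send $x$ to $\pm1/x$. We call these \emph{Jacobi coordinates}. The points over $x=0,\infty$ are the solutions of $2z=\eta$.

The $B[2]$-orbits on the $x$-line form a pencil $\Pi\subset H_4$, with members $\theta_\beta=x^4+2\beta x^2+1$ and $\theta_\infty=x^2$. We often write $\beta$ for $\theta_\beta$. Let $\Phi$ be the space spanned by the two partial derivatives $\partial_0,\partial_\infty$ of binary forms, normalized by
\[
\partial_0\theta_\beta=x^3+\beta x,\qquad \partial_\infty\theta_\beta=\beta x^2+1 .
\]
Then $H_3=\Phi\otimes\Pi$.

We identify the base of $f$ with $\Pic^3B$ in such a way that $\E$ is the direct image of the Poincar\'e bundle trivialized along $0$. So the fibre of $\E$ over $A$ is $H^0(B,A)$, and the lines in $\E$ form $B^{(3)}$. The product $(u,v)\mapsto u\bar v$ is a morphism
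\begin{equation}\label{prod}
\E\otimes\E\to H^0(\OO_B(6\cdot0))\otimes\OO=(H_3\oplus yH_1)\otimes\OO .
\end{equation}
Every section of $\OO_B(6\cdot0)$ is such a product, and $h^1(\E\otimes\E)=6$. By Serre duality, \eqref{prod} is an isomorphism on $H^1$. Denote its two components by $n:S^2\E\to H_3\otimes\OO$ and $\pi:\F\to yH_1\otimes\OO$.

For a section $u\ne0$ of a line bundle on $B$, let $d_u$ be the binary form of least degree that vanishes on the divisor $\min(\dv u,\dv\bar u)$.

\begin{lemma}\label{norm}
The differential at $u$ of the map $u\mapsto u\bar u$, from the total space of $\E$ to $H_3$, has a kernel of dimension $\deg d_u$. Its image consists of the multiples of $d_u$. If the kernel is nonzero, it is not tangent to the fibre of $\E$.
\end{lemma}
\begin{proof}
A first order deformation of $\dv u$ is a principal part $\rho$ with poles bounded by $\dv u$. It deforms $\dv u\bar u$ by $\rho+\bar\rho$. So the kernel is the space of anti-invariant $\rho$, which has dimension $\deg d_u$. If it is nonzero, it contains an element with simple poles in a single fibre of $x$. The residues of $\rho\,dx/y$ then have nonzero sum, so the line bundle moves. The image consists of multiples of $d_u$, and equality follows by counting dimensions.
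\end{proof}

The map $B\times|3\cdot0|\to B^{(3)}$, $(t,D)\mapsto D+t$, trivializes $B^{(3)}$ over an \'etale cover of the base with group $B[3]$. We use Hesse coordinates $(u_0,u_1,u_2)$ on $|3\cdot 0|$ (see \cite{AD}). Then $B[3]$ acts through the Heisenberg group, and $-1$ interchanges $u_1$ and $u_2$. Together they generate a group $\HH$ of order 18. The twelve points fixed by elements of order 3 are called \emph{vertices}. They are the $B[3]$-translates of $(1,0,0)$ and of $(1,1,\omega)$, $\omega^3=1$.

Let $(i,j,k)$ run over the cyclic permutations of $(0,1,2)$, and put
\[
P(u,v)=(u_iv_i)_i,\qquad R(u,v)=\tfrac12(u_jv_k+u_kv_j)_i,\qquad P(u)=P(u,u),\quad R(u)=R(u,u).
\]
Under the Heisenberg group, $P$ and $R$ transform like $u\wedge v$. So they define an isomorphism $S^2\E\cong\F\oplus\F$. The vectors $P(u)$ and $R(u)$ are dependent exactly when $u$ is a vertex. In the same way, writing a conic in the dual frame of $V_1$ as $\sum(a_iX_i^2+b_iX_jX_k)$ gives $\W\cong\E\oplus\E$.

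\begin{lemma}\label{hesse}
There are an identification $yH_1=\Phi$ and a basis $\theta_P,\theta_R$ of $\Pi$ such that
\[
n(u,v)=\pi P(u,v)\otimes\theta_P+\pi R(u,v)\otimes\theta_R .
\]
The kernel $w(t)\in\PP^2$ of $\pi$ at $t\in B$ embeds $B/B[2]$ as an $\HH$-invariant cubic $C$ through $(0,1,-1)$.
\end{lemma}
\begin{proof}
Translations by $B[2]$ preserve the Hesse coordinates. Hence the isomorphism $H^1(\F)\otimes\C^2\to\Phi\otimes\Pi$ induced by $n$ is projectively $B[2]$-equivariant, with trivial action on both second factors. The action on $\Phi$ is irreducible, so Schur's lemma gives the first claim.

By stability $\pi$ is surjective, so its kernel has degree $-2$. Thus $w:B\to\PP^2$ has degree $9(2-\frac23)=12$. It is $B[2]$-invariant and $\HH$-equivariant, so it embeds $B/B[2]$ as a cubic. The involution $-1$ has four fixed points on $C$, and at most three lie on the line $u_1=u_2$. The fourth is $(0,1,-1)$.
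\end{proof}

We regard $h=(a,b)\in\W$ as the linear map $\Pi\to\E$ with $h(\theta_P)=a$ and $h(\theta_R)=b$. Let $h\bar h$ be the bilinear form $(G,G')\mapsto h(G)\overline{h(G')}$ on $\Pi$. By \eqref{prod}, the map $h^2\mapsto h\bar h$ identifies $H^1(S^2\W)$ with the 14-dimensional space of bilinear forms $\xi:\Pi\times\Pi\to H_3\oplus yH_1$ such that $\xi(G',G)=\overline{\xi(G,G')}$. The class $\xi_S$ lies in
\[
\Lambda:=H^1(S^2\E)=\ker\bigl(H^1(S^2\W)\to H^1(S^4V_1\otimes\LL^{-1})\bigr).
\]

\begin{pro}\label{Lambda}
Let $\psi$ be the symmetric $4$-linear form on $\Pi$ whose quartic form has the value $\gamma^4+8\gamma$ at $\gamma\theta_P+\theta_R$. Define $\Psi(a,b,c)\in\Pi$ by $G\wedge\Psi(a,b,c)=\psi(G,a,b,c)$. Then $\Lambda=\Phi\otimes\Pi$, where $\partial\otimes c$ is the form $(G,G')\mapsto\partial\Psi(c,G,G')$. Up to a constant factor, the quartic form of $\psi$ at $\theta_\beta$ is
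\begin{equation}\label{psi}
\beta^4+4\alpha\beta^3+6\beta^2+4\alpha\beta+4\alpha^2-3 .
\end{equation}
\end{pro}
\begin{proof}
Expanding the square of a conic gives $S^4V_1\otimes\LL^{-1}\cong\F^{\oplus5}$, with components
\[
P(a),\qquad a\wedge b,\qquad R(a,b),\qquad P(a,b)+R(b),\qquad P(b)+2R(a).
\]
By Lemma \ref{hesse}, $\Lambda$ consists of the symmetric forms whose values on $(\theta_P,\theta_P)$, $(\theta_P,\theta_R)$, $(\theta_R,\theta_R)$ are $\partial\theta_R$, $\partial'\theta_P$, $-\partial'\theta_R-2\partial\theta_P$, with $\partial,\partial'\in\Phi$. If $\theta_P\wedge\theta_R=1$, this form is $\partial\otimes\theta_P-\frac12\partial'\otimes\theta_R$.

The Hessian of $\psi$ has the roots $\theta_P$ and $\theta_P+\omega\theta_R$, and $\psi$ is proportional to the Hessian of its Hessian. By Lemma \ref{hesse}, these four roots are the $\theta_\beta$ such that $u\bar u\in\Phi\otimes\theta_\beta$ for some vertex $u$. We may take $\dv u=[0,\epsilon,-\epsilon]$ with $\epsilon$ of order 3. Then $u\bar u=(x-x(0))(x-\rho)^2$ with $\rho\ne0,\infty$, and comparing coefficients gives
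\[
2x(0)=\beta\rho^{-1}-\rho,\qquad 2x(0)^{-1}=\beta\rho-\rho^{-1}.
\]
Take the product and the sum of the squares, and eliminate $\rho^2+\rho^{-2}$. We get $\beta^4-6\beta^2-8\alpha\beta-3=0$. The Hessian of this quartic is proportional to \eqref{psi}.
\end{proof}

We call the four roots of the Hessian of $\psi$ \emph{exceptional}. The form $\psi$ is nondegenerate on $S^2\Pi$. Up to a constant factor, the value of $\xi=\partial_0\otimes a+\partial_\infty\otimes b$ at $x$ is
\begin{equation}\label{value}
\xi(x;G,G')=x\,\psi(-x^2,a,G,G')+x^2\psi(-x^{-2},b,G,G').
\end{equation}
At $x=0$ this is a nonzero multiple of $\psi(\infty,b,G,G')$.

\subsection{Relative quartics with a double conic}

Assume that $f$ is nonhyperelliptic. Let $t$ be a flat coordinate on the base, centred at $p$, and take $\tau=t$ in \eqref{local}. The image $\Sigma$ of the relative canonical map is defined by a meromorphic section $F$ of $S^4V_1\otimes\LL^{-1}$. Its only pole is $p$, where it has the principal part of $Q^2/t^2$. The bundle has no nonzero holomorphic sections, so $F$ is determined by the 1-jet $(h,\dot h)$ of $Q$ at $p$. We view $\dot h$ as a tangent vector at $h$ to the total space of $\W$, and write $\dot p$ for its projection to the base.

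In $H^1(S^2\W)$, the class $\xi_S$ is that of the principal part of $Y\cdot Y=Q\cdot Q/t^2$. Taking the residue, we get, up to a constant factor,
\[
\xi_S=(h\bar h)^{\textstyle\cdot},
\]
the derivative of $h\bar h$ along $\dot h$. Conversely, suppose that $h\ne0$, $\dot p\ne0$ and $(h\bar h)^{\textstyle\cdot}\in\Lambda$. Then $F$ exists, and $F$ and \eqref{local} define a Gorenstein surface $S'$.

\begin{lemma}\label{rdp}
If the general fibre of this surface $S'$ is smooth, then $S'$ is the canonical model of a surface in $\M^{4,3}_{1,1}$ with $V_1$ indecomposable.
\end{lemma}
\begin{proof}
By adjunction $\omega_{S'}=\OO(1)\otimes f^*(\det V_1\otimes\LL^{-1}(p))$. After a twist of degree 0 we have $f_*\omega_{S'}=V_1$. This bundle generates $\omega_{S'}$, which is ample with $\omega_{S'}^2=4$.

Let $\nu:S\to S'$ resolve the component that dominates the base. Then $V':=f_*\omega_S\subset V_1$ has rank 3 and degree $\ge0$. If $V'=V_1$, then $\nu_*\omega_S=\omega_{S'}$. So $S'$ is irreducible with only rational double points, and we are done.

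Otherwise $\deg V'=0$, so the relatively minimal model of $S$ is a bundle of smooth quartics $F'=0$. Near the point where $V'\ne V_1$, the subsheaf $V'$ is spanned by $tX_0,X_1,X_2$, for a local parameter $t$. The equation $F'(tX_0,X_1,X_2)$ vanishes on no fibre. Like the equation of $\Sigma$, it is a section of a degree 0 twist of $S^4V_1$, so it defines $\Sigma$. Since $F'$ is smooth, $\Sigma$ has isolated singularities. But $\Sigma$ is singular along the conic $h=0$ over $p$, a contradiction.
\end{proof}

\section{Surfaces of decomposable type}

If $V_1$ is decomposable, it has a summand $N$ which is a nontrivial torsion line bundle (see \cite[Lemma 2.1]{Lin}). We use the following theorem \cite[Theorem 1.1]{BPS}. A minimal surface of general type and maximal Albanese dimension with $K^2=4\chi$ has $q=2$, and its canonical model is a flat double cover of its Albanese variety, branched on an ample divisor.

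\begin{theorem}\label{dec}
The order of $N$ is $2$ or $4$. The corresponding loci $\M_1$ and $\M_2$ are irreducible connected components of $\M^{4,3}_{1,1}$, of dimensions $5$ and $4$.
\end{theorem}
\begin{proof}
Following \cite{LL}, we pull $S$ back by the cyclic \'etale cover of $B$ that trivializes $N$. The result has maximal Albanese dimension and $K^2=4\chi$, so it is a double cover of an abelian surface. The covering group acts freely on that abelian surface. Hence $S'$ is a double cover of a bielliptic surface $T$, with Albanese map $a:T\to B$ and $\omega_T=a^*N$. It is branched in $|2\delta|$, where $\delta$ is ample, $\delta^2=2$, and $\delta$ has degree 2 on the fibres of $a$.

The bundle $E=a_*\OO(\delta)$ has rank 2 and degree 1. By Kodaira vanishing it has no summand of degree $\le0$, so it is indecomposable. Thus $T$ is a double cover of the ruled surface $B^{(2)}$ of $E$, and $\delta$ is the pull-back of the tautological class. The double cover is given by the line bundle $-K_{B^{(2)}}+N$ and a nonzero section of
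\[
S^4E\otimes(\det E)^{-2}\otimes N^2=(\OO\oplus\OO\oplus N_1\oplus N_2\oplus N_3)\otimes N^2,
\]
where the $N_i$ are the line bundles of order 2. So $N$ has order 2 or 4.

For each order, the pairs $(B,N)$ form an irreducible curve. The two branch divisors vary in open subsets of linear systems of constant dimension. Hence $\M_1$ and $\M_2$ are irreducible. They are open and closed, because the order of $N$ is constant in families. By \cite[Theorem 1.1]{Lin} they contain irreducible components of dimensions 5 and 4, so they equal these components.
\end{proof}

\section{Surfaces of split type}

For $G\in\PP(\Pi)$ let $\E_G=\{h\in\W: h(G)=0\}\cong\E$. If $G=G_0\theta_P+G_1\theta_R$, this is the net of conics spanned by the $G_1X_i^2-G_0X_jX_k$. It has base points exactly when $G_1(G_0^3-G_1^3)=0$, that is, when $G$ is exceptional. Consider the following data:
\begin{itemize}
\item a semistable bundle $E$ of rank 2, with $\U=S^2E\otimes(\det E)^{-1}$ and the Veronese conic $\kappa\in H^0(S^2\U)$;
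\item a nonexceptional point $G$, and a map $\sigma\in\Hom(\E_G,\U)\cong\C^3$.
\end{itemize}
Give $V_1$ degree 1 and $\U\otimes\N$ degree 2, and put
\begin{equation}\label{ci}
S'=\mathbf{Proj}\bigl(\mathrm{Sym}(V_1\oplus\U\otimes\N)/(\kappa,\ h-\sigma(h):h\in\E_G)\bigr).
\end{equation}
This is a relative complete intersection. It is finite of degree 4 over the ruled surface $\{\kappa=0\}$ of $E$.

\begin{pro}\label{split}
The canonical model of every surface of split type has the form \eqref{ci}.
\end{pro}
\begin{proof}
In the nonhyperelliptic case $\W\subset\V$ has colength 1. In the hyperelliptic case we can take for $\N$ the line bundle spanned by $Y$. Then $\V=\OO\oplus\W/M$, where $M$ is a line bundle of degree $-1$. Nonzero subsheaves of $\W$ have negative degree, so in both cases $\V$ has no subsheaf of positive degree. Since $\deg\V=-1$, there is a semistable subbundle $\U$ of degree 0 (possibly zero) such that $\V/\U$ is stable of degree $-1$. The map $\W\to\V/\U$ is generically surjective, so $\V/\U$ has rank $\ge3$.

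A splitting of \eqref{ext} gives a section $\kappa$ of $S^2\V$, which must lie in $S^2\U$. The quadric $\kappa$ contains the bicanonical image of a general fibre, so its rank is at least 3. Hence $\U$ has rank 3 and $\V/\U\cong\E$. Moreover $\kappa$ is everywhere nondegenerate, because $\deg\U=0$. After changing $\N$ by a point of order 2 if necessary, $(\U,\kappa)$ comes from a semistable $E$.

The kernel of $\W\to\V/\U$ is some $\E_G$, with a map $\sigma:\E_G\to\U$. Now \eqref{local} gives \eqref{ci}. A base point of the net would give a singular point of the general fibre, so $G$ is nonexceptional.
\end{proof}

\begin{theorem}\label{splitthm}
The surfaces of split type form two disjoint irreducible closed subsets $\M_3$ and $\M_4$ of dimension $4$, corresponding to $\deg E$ even and odd.
\end{theorem}
\begin{proof}
For each parity, the data (including $B$) are parametrized by an irreducible variety. For general data $\U$ is a sum of three distinct line bundles. It is $\OO\oplus M\oplus M^{-1}$ with $\deg M=0$ in the even case, and $N_1\oplus N_2\oplus N_3$ in the odd case.

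Suppose that the three components $\sigma_j$ of $\sigma$ are nonzero. Then $\sigma$ is injective, since an image of rank $\le2$ would have degree 0 and so be a partial sum. The cokernel has length 1, and each summand of $\U$ maps onto it. After a general rescaling of the $\sigma_j$, the coefficient of $Y^2$ in $\kappa$ is therefore nonzero. So $S'$ is one of the surfaces of section 2.3.

We check that its general fibre is smooth. In the odd case, rescaling the $\sigma_j$ moves this fibre in the linear system spanned by the squares of three conics with no common point, and Bertini's theorem applies. In the even case one example suffices. Take $G=\theta_R$. The lines spanned by the $X_i^2$ exhibit $\E_G$ as $\nu_*L$, where $\nu$ is an \'etale triple cover and $\deg L=-1$. Take $\U=\nu_*\OO$ with its trace form, and let $\sigma$ be induced by a nonzero map $L\to\OO$. The general fibre is then a Fermat quartic.

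By Lemma \ref{rdp}, general data give a surface of split type with nonhyperelliptic fibration. By Proposition \ref{split}, $\M_3$ and $\M_4$ are irreducible and their union is the closed set of surfaces of split type. The parity is determined by $S$ and is constant in families. So the two sets are closed and disjoint.

Finally, $S$ determines the data up to finitely many choices and up to the automorphisms of $\U$ that preserve $\C\kappa$. In the even case the parameters $B,M,G,\sigma$ give dimension $1+1+1+3-2=4$. In the odd case $B,G,\sigma$ give $1+1+3-1=4$.
\end{proof}

\section{Surfaces of nonsplit type}

The curve $B$ is fixed until Theorem \ref{nonsplit}. Let $Z$ be the set of pairs $(h,\dot h)$, up to homotheties of $\W$ and rescaling of $\dot h$, such that
\[
\xi:=(h\bar h)^{\textstyle\cdot}\in\Lambda\setminus\{0\}.
\]
We allow $\dot p=0$. The set $Z$ is locally defined by 10 equations in a smooth variety of dimension 12, so each of its components has dimension $\ge2$. The group $\GG$ acts on $Z$ by pull-back, without changing the associated surfaces. We shall show that it permutes the components transitively.

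\subsection{The equations}

For $h\ne0$, let $g:B\to\PP(\Pi)$ be the morphism that sends a general point $z$ to the $G$ for which $h(G)$ vanishes at $z$. It has degree 3, 2 or 0. When it has degree 2, the pencil $h$ has one base point.

The sections of a line bundle of degree 3 that vanish on some fibre of $x$ form a plane. So if $g$ is not a function of $x$, there is a unique pair $(x_h,G_h)$ such that $h(G_h)$ vanishes on the fibre over $x_h$. If there is a base point $r$, then $(x_h,G_h)=(x(r),g(-r))$. By the Leibniz rule, every point of $Z$ satisfies
\begin{align}
\xi\bigl(x(z);g(z),g(-z)\bigr)&=0\quad\text{for all }z\in B,\label{E1}\\
\xi(x_h;G_h,G_h)&=0\quad\text{if $g$ is not a function of $x$.}\label{E2}
\end{align}
In a basis of $\Pi$, put $n_{ij}=n(h_i,h_j)$. Then \eqref{E1} is the polynomial identity
\[
\langle\xi,n\rangle:=\xi_{11}n_{22}-2\xi_{12}n_{12}+\xi_{22}n_{11}=0 .
\]
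Let $Z^\sharp$ be the set of pairs $([h],[\xi])$, with $[\xi]\in\PP(\Lambda)=\PP^3$, that satisfy \eqref{E1} and \eqref{E2}. It is projective, and there is a natural map $Z\to Z^\sharp$.

Call $\partial\in\PP(\Phi)$ \emph{special} if the pencil $\partial\Pi$ has a base point. For $\partial=\partial_0+\phi\partial_\infty$ this pencil is spanned by $x^3+\phi$ and $x+\phi x^2$, so the condition is $\phi\in\{0,\infty,\pm1,\pm i\}$. These are the fixed points of the three involutions coming from $B[2]$. Hence each special $\partial$ equals $\partial_0$ in suitable Jacobi coordinates.

For $0\ne\xi\in\Lambda$, let $d$ be the greatest common divisor of the cubics $\xi(G,G')$.

\begin{lemma}\label{factor}
(i) We have $\deg d\le1$. If $\deg d=1$, then $\xi$ lies on one of seven irreducible curves in $\PP(\Lambda)$, each of which contains $\partial_0\otimes\theta_\infty$ in suitable Jacobi coordinates. If $\xi=\partial\otimes c$, then $\deg d=1$ only for special $\partial$.

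(ii) If $\xi(G,G)=0$, then $G$ is exceptional and $\xi=\partial\otimes c$, where $c$ is the unique point with $\Psi(c,G,G)=0$.
\end{lemma}
\begin{proof}
Write $\xi=\partial_0\otimes a+\partial_\infty\otimes b$, and use homogeneous coordinates $(\beta,1)$ on $\Pi$. By \eqref{value} and the nondegeneracy of $\psi$, $d$ is the greatest common divisor of the three coefficients of
\[
(-x^3,x)\cdot a+(-1,x^2)\cdot b\in S^2\Pi .
\]
If $\xi=\partial\otimes c$, this is the fixed part of $\partial\Pi$, and we get six lines. If $a$ and $b$ are independent, so are the three coefficients, whence $\deg d\le1$. They have a common root $x$ only if $(a,b)$ is proportional to $((-1,x^2),(x^3,-x))$. This gives the seventh curve, and $x=0$ gives $\partial_0\otimes\theta_\infty$.

In (ii) we have $\Psi(a,G,G)=\Psi(b,G,G)=0$. The linear map $\Psi(\cdot,G,G)$ is nonzero, and its determinant is the Hessian of $\psi$.
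\end{proof}

\begin{lemma}\label{finite}
For fixed $\xi\neq 0$, equation \eqref{E1} has finitely many solutions $g$ of degree $2$. Its solutions of degree $3$ form a set of dimension $\le\deg d$.
\end{lemma}
\begin{proof}
Put $\xi'=\xi/d$. For $e\in B[2]$, the value $g(e)$ is a root of the nonzero quadratic form $\xi'(x(e))$. So we may fix these four values. A solution $g$ of degree $m$ gives a nowhere vanishing form $n_g(x)=g(z)\cdot g(-z)$ of degree $m$, with values in the three-dimensional quadratic space $S^2\Pi$. This form determines the pair $\{g,\bar g\}$ and is orthogonal to $\xi'$.

For two solutions of degree $m$, the cross product $n_g\times n_{g'}$ is $\xi'$ times a form of degree $2m-3+\deg d$. That form vanishes at the four branch points. So it is zero unless $m=3$ and $\deg d=1$. In that case it is a constant multiple of $y^2$, and the $n_{g'}$ lie in a pencil.
\end{proof}

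\subsection{Solutions with $\xi$ of rank one}

Let $\D\subset\PP(\Pi)^3$ be the curve of triples with $\Psi(c_0,c_1,c_2)=0$. In the coordinate $\gamma$ its equations are $\gamma_0+\gamma_1+\gamma_2=0$ and $\gamma_0\gamma_1\gamma_2=-2$. So $\D$ is a smooth elliptic curve, and each point of $\PP(\Pi)$ belongs to exactly one unordered triple. Each $c_i$ has degree 2 on $\D$, and it is unramified where the other two differ. In particular $c_2$ is not a function of $c_1$.

In the coordinate $\beta$, formula \eqref{psi} turns the equations into
\[
c_0c_1+c_0c_2+c_1c_2=3,\qquad c_0+c_1+c_2+c_0c_1c_2=-4\alpha .
\]
We shall use the triples
\begin{equation}\label{triples}
\{\infty,1,-1\},\qquad\{-\lambda,\mu,\mu^{-1}\},\qquad\{0,\nu,3\nu^{-1}\},
\end{equation}
where $\mu^2+2\lambda^{-1}\mu+1=0$ and $\nu^2+4\alpha\nu+3=0$. Since $\lambda^2\ne1$, none of $\mu^{\pm1},\nu$ lies in $\{0,\infty,\pm1,-\lambda^{\pm1}\}$.

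Take a triple with $c_1\neq c_2$ both finite, and let $\xi=\partial\otimes c_0$. Put $u=h(c_2)$ and $v=h(c_1)$. The vectors $\Psi(c_0,c_1,c_1)$ and $\Psi(c_0,c_2,c_2)$ are nonzero multiples of $\theta_{c_2}$ and $\theta_{c_1}$. After multiplying $v$ by a constant, \eqref{E1} therefore becomes
\begin{equation}\label{diag}
u\bar u\ \partial\theta_{c_2}=v\bar v\ \partial\theta_{c_1}.
\end{equation}
A solution is determined by $\dv u$ and $\dv v$ up to the \emph{sign change} $(u,v)\mapsto(-u,v)$.

First let $\partial=\partial_0$. Then $u\bar u=(x^2+c_1)k$ and $v\bar v=(x^2+c_2)k$ with $k\in H_1$. Their ratio is not a square, so $g$ is not a function of $x$. Hence
\[
\dv u=[z_1,\ \eta+(2i-1)z_1,\ r],\qquad \dv v=[z_2,\ \eta+(2j-1)z_2,\ r'],
\]
where $x(z_1)^2=-c_1$, $x(z_2)^2=-c_2$, $i,j\in\{0,1\}$ and $r'=\pm r$. The two divisors must have the same sum. We consider two kinds of solutions:
\begin{align*}
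\Gamma(i,j,e)&:\quad r'=-r,\quad r=jz_2-iz_1+e &&(e\in B[2]),\\
\Gamma(\zeta)&:\quad i=j=0,\quad r'=r=\zeta &&(x(\zeta)=0).
\end{align*}
The same symbols denote the closures of these sets, as the triple, the points $z_1,z_2$ and the sign vary. Interchanging $c_1$ and $c_2$ shows that $\Gamma(i,j,e)=\Gamma(j,i,e)$.

\begin{lemma}\label{special}
The sets $\Gamma(i,j,e)$ and $\Gamma(\zeta)$ are irreducible curves in $Z^\sharp$. For general $c_0$ they contain all points of $Z^\sharp$ over $\partial_0\otimes c_0$. The fibre of $Z^\sharp$ over $\partial_0\otimes\theta_\infty$ is finite.
\end{lemma}
\begin{proof}
If $h$ has no base point, then \eqref{E2} is \eqref{E1} at $x_h$. Suppose that it has a base point $r$, and let $u',v'$ be the residual sections. The section $z\mapsto\xi(x(z);g(z),g(z))$ is proportional to $xu'v'(\bar u'v'-u'\bar v')$, and hence to $xyu'v'$. So
\begin{equation}\label{E2b}
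\eqref{E2}\ \Longleftrightarrow\ (xyu'v')(-r)=0 .
\end{equation}
The condition $(yu'v')(-r)=0$ holds exactly when the divisors can be relabelled so that $r'=-r$. Thus the fibre of $Z^\sharp$ consists of the solutions with $r'=-r$ and those with $r'=r$, $x(r)=0$. It is finite, in particular for the triple $(\infty,1,-1)$. If $r'=r$, then $2iz_1=2jz_2$. For a general triple this forces $i=j=0$, because $z_1,z_2\notin B[2]$ and $c_2\ne c_1^{\pm1}$.

It remains to prove irreducibility. Choosing the sign amounts to choosing the root $g(0)$ of $\psi(-\lambda,c_0,G,G)$, whose discriminant is proportional to $(c_0-\mu)(c_0-\mu^{-1})$. So each of our sets is an image of the cover of $\D$ obtained by extracting square roots of
\[
c_1,\quad c_2,\quad (c_1+\lambda)(c_1+\lambda^{-1}),\quad (c_2+\lambda)(c_2+\lambda^{-1}),\quad (c_0-\mu)(c_0-\mu^{-1}).
\]
We use \eqref{triples} and its analogue for $\lambda^{-1}$. At a point with $c_1=\infty$, only the first function has odd order. The same holds for the second, third and fourth functions at $c_2=\infty$, $c_1=-\lambda^{-1}$ and $c_2=-\lambda^{-1}$ respectively. The fifth has odd order at $c_1=-\lambda$. So the five functions are independent modulo squares, and the cover is irreducible.
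\end{proof}

We single out three kinds of points on these curves. Each comes with two signs.
\begin{itemize}
\item[(a)] Take $c_1=-\lambda^{\pm1}$, so that $z_1=\epsilon$ is any point of $B[2]$. Take $r=-r'=jz_2+\epsilon+e$, where $e\ne0,\eta$ if $j=0$. This point lies on $\Gamma(1,j,e)$ and on $\Gamma(0,j,e+\epsilon)$.
\item[(b)] Take $(c_1,c_2)=(0,\nu)$, $\dv u=[-\zeta,-\zeta,\zeta]$ and $\dv v=[z_2,\eta-z_2,\zeta]$. This point lies on $\Gamma(\zeta)$ and on $\Gamma(1,0,\eta)$.
\item[(c)] Take $(c_1,c_2)=(\mu,\mu^{-1})$, $i=j=1$, $r=-r'=\zeta$ and $z_2=z_1+\zeta'$, where $x(\zeta')=\infty$. This point lies on $\Gamma(1,1,\zeta-\zeta')$.
\end{itemize}
Point (c) exists because translation by $\zeta'$ acts on $s=x^2$ by $s\mapsto(\lambda s-1)/(s-\lambda)$, which sends $-\mu$ to $-\mu^{-1}$.

\begin{lemma}\label{nonspecial}
There is an irreducible curve $\Gamma_\infty\subset Z^\sharp$ through the point (c) with the following property. For general $c_0$, every point of $Z^\sharp$ over $\partial\otimes c_0$ with $\partial$ nonspecial lies on $\Gamma_\infty$, up to $\GG$ and the sign change.
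\end{lemma}
\begin{proof}
\emph{Step 1: construction.} At the point (c), the roots of $\partial\theta_{c_1}$ and $\partial\theta_{c_2}$ are simple and are not branch points. So $\dv u$ and $\dv v$ extend holomorphically to nearby triples $c$ and to $\partial=\partial_0+\phi\partial_\infty$. They give a solution, without base points, when the difference $\Delta(\phi,c)$ of their sums is zero.

A root of $\partial\theta_\beta$ has $\phi$-derivative $-(\beta x^2+1)/(3x^2+\beta)$ at $\phi=0$. In the flat coordinate $\int dx/y$, the contributions of $z_m$ and $z_m+\eta$ cancel. Hence
\[
\partial\Delta/\partial\phi=-(\mu+\mu^{-1})/y(\zeta)\ne0 .
\]
Also $\Delta(0,c)=2(z_1-z_2)+\eta$ is not identically zero, as $c_2$ is not a function of $c_1$. So $\Delta=0$ is a smooth branch, parametrized by $c$, on which $\partial$ is generically nonspecial. Let $\Gamma_\infty$ be its Zariski closure.

\emph{Step 2: a pencil of conics.} Now let the triple be general, with $c_m$ proportional to $\gamma_m\theta_P+\theta_R$, and let $\partial$ be nonspecial. Then $u\bar u$ and $v\bar v$ are proportional to the coprime cubics $\partial\theta_{c_1}$ and $\partial\theta_{c_2}$. We use Hesse coordinates. Neither $u$ nor $v$ is a vertex, since $c_1$ and $c_2$ are not exceptional. By Lemma \ref{hesse},
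\begin{equation}\label{w}
[P(u)-\gamma_1R(u)]=[P(v)-\gamma_2R(v)]=w(t)\in C,
\end{equation}
and $P(u),R(u),P(v),R(v)$ lie in the plane $\pi^{-1}(\C\partial)$. Let $l=(l_0,l_1,l_2)$ be an equation of this plane. Then $u$ and $v$ are distinct base points of the pencil of conics spanned by $lP$ and $lR$.

This pencil has a fixed line only if $l=(0,1,-1)$ up to $\HH$. Suppose that this happens. The base locus is then the line $u_1=u_2$ together with the point $(0,1,-1)$. Neither $u$ nor $v$ is this point, since \eqref{w} would give $(\gamma_m,1,1)\in C$. So both lie on the line, and $n(u,v)\in\partial\Pi$. Hence
\[
n(u,v)^2-u\bar u\,v\bar v=\tfrac14(u\bar v-\bar uv)^2
\]
is a product of two members of $\partial\Pi$. It is nonzero and divisible by $y^2$. So one member vanishes at two branch points, which are $\pm\sqrt\lambda$ or $\pm1/\sqrt\lambda$ in suitable Jacobi coordinates. The odd and even parts of $x^3+\beta x+\phi(\beta x^2+1)$ then give $\lambda=\lambda^{-1}$, a contradiction.

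Thus the base locus is finite. Moreover $u$ has trivial stabilizer in $\HH$: it is not a vertex, and a fixed point of an involution leads to the case just excluded.

\emph{Step 3: uniqueness.} We claim that $sP(u,v)+2R(u,v)=0$ for some $s\in\C$. (This is the classical conjugacy on a Hessian cubic, cf.\ \cite{AD}.) The equation says that $v$ is in the kernel of the symmetric matrix with entries $M_{ii}=su_i$ and $M_{jk}=u_i$. This matrix is singular when $u$ lies on
\[
C_s:\quad (s^3+2)u_0u_1u_2=s(u_0^3+u_1^3+u_2^3).
\]
Its adjugate shows that the kernel is then spanned by a vector $v$ with
\begin{equation}\label{adj}
P(v)=s^2R(u)-P(u),\qquad R(v)=R(u)-sP(u).
\end{equation}
For general $u$, the three values of $s$ therefore give the three other base points of the pencil through $u$. Our base locus is finite, so $(u,v)$ is a limit of such pairs. The limit of $s$ is finite, since $P(u,v)=0$ would make $u$ or $v$ a vertex. This proves the claim.

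By \eqref{w} and \eqref{adj}, $s^2+s\gamma_1\gamma_2=\gamma_1+\gamma_2$. This equation defines a double cover $\D'\to\D$, with discriminant $(m^3+8)/m$ where $m=\gamma_1\gamma_2$. The discriminant has a simple zero at $(\gamma_1,\gamma_2)=(1,-2)$, so $\D'$ is irreducible.

Fix a general point of $\D'$. Then $u$ lies on the smooth cubic $C_s$ and on the sextic $\{P(u)-\gamma_1R(u)\in C\}$. The sextic misses the point $(0,1,-1)\in C_s$, so the intersection has at most 18 points. It is therefore the $\HH$-orbit of $u$. Further, $u$ determines $v$ by \eqref{adj}, and it determines $t$ up to $B[2]$ by \eqref{w}. So there is at most one solution over this point of $\D'$, up to $\GG$ and sign. The branch of Step 1 dominates $\D'$, and the lemma follows.
\end{proof}

\subsection{Tangent spaces to $Z^\sharp$}

Call a point of $Z^\sharp$ \emph{good} if its Zariski tangent space has dimension $\le2$.

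\begin{lemma}\label{good}
The points (b) and (c) are good for both signs. Each point (a) is good for at least one sign.
\end{lemma}
\begin{proof}
Write $\delta\xi=\partial_0\otimes a+\partial_\infty\otimes b$. After scaling $\xi$, the linearization of \eqref{E1} is
\begin{equation}\label{lin}
\langle\delta\xi,n\rangle+x\bigl((x^2+c_2)\,\delta(u\bar u)-(x^2+c_1)\,\delta(v\bar v)\bigr)=0 .
\end{equation}
We first count the solutions with $\delta\xi=0$. They satisfy $\delta(u\bar u)=(x^2+c_1)\delta k$ and $\delta(v\bar v)=(x^2+c_2)\delta k$. Let $m\le2$ be the dimension of the space of $\delta k\in H_1$ for which these cubics are divisible by $d_u$ and $d_v$ respectively.

We must also require that $u$ and $v$ stay in the same fibre of $\E$. This is a nontrivial condition. For (a) and (b) that follows from Lemma \ref{norm}, and for (c) from the fact that $r$ and $-r$ move in opposite directions. By Lemma \ref{norm}, the solutions with $\delta\xi=0$, modulo scaling of $h$, form a space of dimension
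\begin{equation}\label{count}
m+\deg d_u+\deg d_v-2 .
\end{equation}

\emph{Point (c).} Here $d_u=d_v=1$, so \eqref{count} is 0. At $x=0$, equation \eqref{lin} gives $\psi(\infty,b,c_1,c_2)=0$. This is a nontrivial condition on $b$, since $c_0\ne\infty$. Hence the tangent space has dimension $\le3-1$.

\emph{Point (b).} Here $d_u=x$ and $d_v=1$, so \eqref{count} is 1. It suffices to show that $b=0$, since $a$ modulo $c_0$ contributes one dimension. The curve $\xi(x;G,G)=0$ is singular at $(x_h,G_h)=(0,\nu)$. So the linearization of \eqref{E2} is $\psi(\infty,b,\nu,\nu)=0$. The second term of \eqref{lin} is divisible by $x^2$, while $n$ is divisible by $x$ exactly once. This gives $\psi(\infty,b,g(-\zeta),g(\zeta))=0$, where $g(-\zeta)=\nu\neq g(\zeta)$. Thus $\Psi(\infty,b,\nu)=0$. Since $\nu\ne\pm1$, \eqref{triples} gives $b=0$.

\emph{Point (a).} By the symmetry between $\lambda$ and $\lambda^{-1}$ we may take $(c_0,c_1,c_2)=(\mu^{-1},-\lambda,\mu)$. Then $x(r)^2\in\{-\mu^{\pm1},\lambda^{-1}\}$, so $v\bar v$ does not vanish at $x=0,\pm\sqrt\lambda$. Evaluating \eqref{lin} at $\pm\sqrt\lambda$ and using \eqref{value}, we get
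\[
\psi(-\lambda,a,\mu,\mu)=\psi(-\lambda^{-1},b,\mu,\mu)=0 .
\]
Both conditions are nontrivial by \eqref{triples}. The first gives $a\in\C c_0$. The second gives $b\in\C\theta_\infty$, because by \eqref{psi}, $\psi(-\lambda^{-1},\infty,\mu,\mu)$ is proportional to
\[
(\alpha-\lambda^{-1})(\mu^2+1)+2\mu(1-\alpha\lambda^{-1})=0 .
\]
The quadratic form $\psi(\infty,\infty,\beta,\beta)$ is proportional to $(\beta+\lambda)(\beta+\lambda^{-1})$. It vanishes at $c_1$ and not at $c_2$. If $b\ne0$, then \eqref{lin} at $x=0$ reads $v\bar v(0)=A\,n(u,v)(0)$, with a constant $A$ independent of the sign. The left side is nonzero, and the sign change reverses only the right side. So for at least one sign we have $b=0$, and $\delta\xi\in\C\xi$.

If $h$ has no base point, then $(m,\deg d_u,\deg d_v)=(2,2,0)$, and we are done. Otherwise the base point is $r$, and either $r\in\{z_2,z_2+\eta\}$ with $j=1$, or $r\in B[2]$ with $j=0$. The three numbers are then $(2,2,1)$ or $(1,3,1)$, so \eqref{count} is 3. Moving the base point while keeping $g$ fixed solves \eqref{lin}. By \eqref{E2b} it violates \eqref{E2} to first order, since $xyu'v'$ has a simple zero at $-r$. So the dimension is again $\le2$.
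\end{proof}

\begin{pro}\label{unique}
Let $T\subset Z^\sharp$ be an irreducible closed subset whose image in $\PP(\Lambda)$ has dimension $\ge2$. Then $\GG T$ contains all the curves $\Gamma(i,j,e)$, $\dim T=2$, and $T$ is unique up to $\GG$.
\end{pro}
\begin{proof}
The image of $T$ meets the line $\Phi\otimes c_0$ for every $c_0$. So $\GG T$ contains a curve of Lemma \ref{special}, for some Jacobi coordinates, or it contains $\Gamma_\infty$ up to sign.

If $\GG T$ contains a good point, then it coincides with $Z^\sharp$ near that point. It then contains every irreducible curve of $Z^\sharp$ through the point. The points (a) with $j=1$ join all the curves $\Gamma(1,1,e)$ and $\Gamma(0,1,e)=\Gamma(1,0,e)$. The points (a) with $j=0$ join each $\Gamma(0,0,e)$ to them. The points (b) do the same for the $\Gamma(\zeta)$, and the points (c) for $\Gamma_\infty$ with either sign.

By Lemma \ref{nonspecial}, the curve $\Gamma_\infty$ does not depend on the Jacobi coordinates, up to $\GG$ and sign. So $\GG T$ contains all these curves. In particular it contains one fixed good point, and this gives the other two assertions.
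\end{proof}

\subsection{The component $\M_5$}

\begin{pro}\label{Z}
$Z$ is nonempty of pure dimension $2$, and $\GG$ permutes its components transitively. A general point of $Z$ defines a surface of nonsplit type.
\end{pro}
\begin{proof}
\emph{Step 1: the fibres of $Z\to\PP(\Lambda)$.} We show that the fibre over $\xi$ has dimension $\le\deg d$.

Suppose that $g$ is constant, say $h(G)=0$ and $h(G')=u$. Then $\xi(G,G)=0$ and $\xi(G,G')=\dot h(G)\bar u$. The latter is nonzero because $\deg d\le1$. So there are finitely many possibilities for $[u]$, and $u$ determines $\dot h(G)$. Both $\xi(G,G')$ and $\xi(G',G')$ are divisible by $d_u$. By Lemma \ref{norm}, $\dot u$ varies in a space of dimension $\deg d_u\le\deg d$.

Suppose that $g$ is not constant. If $h$ has a base point $r$, then $\xi(x(r))=\dot h(r)\otimes h(-r)$. So $\det\xi$ vanishes at $x(r)$, and $d$ vanishes there if $r\in B[2]$. If $d=1$, then $\det\xi\ne0$, since a form of odd degree in $x$ is not a square. By Lemma \ref{finite}, $[h]$ thus varies in a set of dimension $\le\deg d$.

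Next, if $(h\bar h)^{\textstyle\cdot}=0$, then the principal part of $\dot h(G)/h(G)$ is anti-invariant and independent of $G$. Hence $(h,\xi)$ determines $\dot h$, unless $h$ has a base point in $B[2]$. The latter happens for finitely many $[h]$, and only if $d$ vanishes at a branch point. The ambiguity is then one-dimensional. This proves the bound.

\emph{Step 2: the components.} Suppose that $\deg d=1$ on a whole component of $Z$. By Step 1, this component dominates one of the seven curves of Lemma \ref{factor}. At the point $\partial_0\otimes\theta_\infty$ of that curve, the fibre of $Z^\sharp$ is finite, no constant $g$ occurs, and $d$ vanishes at no branch point. These are open conditions. So $Z$ is finite over a general point of the curve, which is impossible.

Hence $d=1$ at the general point of every component. There $Z\to Z^\sharp$ is injective and $Z\to\PP(\Lambda)$ has finite fibres. Proposition \ref{unique} now gives the dimension and the transitivity.

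\emph{Step 3: $\dot p\ne0$ in general.} Suppose not. On the closure of the image of $Z$, the cubic $\xi(G,G)$ is then a derivative of $u\bar u$ along the fibre of $\E$, whenever $u=h(G)$ has $d_u=1$. Take a general point of the curve $\Gamma(1,1,e)$ through (c), and $G=c_2$. There $d_u=1$, $x(r)\neq0$, and $\xi(G,G)$ is a nonzero multiple of $x(x^2+c_1)$. The only vector $\dot u$ with this derivative fixes two zeros of $u$ and moves the third zero $r$. It is not tangent to the fibre, a contradiction.

\emph{Step 4: existence.} Every point of $Z$ defines a meromorphic quartic $F$ with principal part $\dot p\,h^2/t^2+2h\dot h/t$. By Lemma \ref{hesse} we can choose a point where $w=(0,1,-1)$. There we take $\dot p=0$ and
\[
h=(X_1-X_2)(X_1-iX_2),\qquad \dot h=(X_1+X_2)(X_1+iX_2).
\]
Then $h\dot h=X_1^4-X_2^4=\sum w_jX_j^4$, so $\xi\in\Lambda$. The squares $X_j^2$ have coefficients $a=\dot a=(0,1,i)$, and $R(a,\dot a)=(i,0,0)\notin\C w$. So $\xi\neq0$, and this is a point of $Z$.

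Its quartic has the form $\sum F_j(t)X_j^4$. No $F_j$ vanishes identically, because $B[3]$ permutes them. So the general fibre is smooth. By openness and transitivity, the same holds at the general point of every component of $Z$. Lemma \ref{rdp} and Step 3 complete the proof.
\end{proof}

\begin{lemma}\label{hyp}
For fixed $B$, the surfaces of nonsplit type with hyperelliptic Albanese fibration form a set of dimension $\le1$.
\end{lemma}
\begin{proof}
Such a surface is given by a conic bundle $M\to\W$, with $\deg M=-1$, and a branch section of $(S^4V_1\otimes\LL^{-1})/(M\otimes\W)$. There is a unique $A_2\in\Pic^2B$ such that $M$ is the line bundle with fibres $H^0(A\otimes A_2^{-1})$. Multiplication gives $\Hom(M,\E)=H^0(A_2)$. As for \eqref{prod}, the product $u\otimes s\mapsto u\bar s$ gives $H^1(\E\otimes M)=H^0(A_2(2\cdot0))$.

So the conic bundle is a map $h':\Pi\to H^0(A_2)$. The branch section is determined by its coboundary in $H^1(M\otimes\W)$, which is a map $\rho:\Pi\to H^0(A_2(2\cdot0))$. The image of this coboundary in $H^1(S^2\W)$ is $\xi=\xi_S$, up to a constant factor. That is,
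\[
\xi=\rho\,\bar h'+h'\bar\rho .
\]
In particular the map $g$ defined by $h'$ satisfies \eqref{E1}.

Suppose that $g$ is constant, with $h'(G)=0$ and $h'(G')=u$. As in Step 1 above, $\rho(G)\bar u=\xi(G,G')\neq0$ leaves finitely many $[u]$, and $d_u$ divides $d$. The quotient $\rho(G')/u$ is determined up to an anti-invariant meromorphic section of $\OO_B(2\cdot0)$ with poles bounded by $\dv u$. Such a section is determined by its principal part, so these sections form a space of dimension $\le\deg d_u$. By Lemma \ref{factor}, $\xi$ lies on one of four lines, and $\deg d=1$ at only finitely many of their points. So these surfaces form a set of dimension $\le1$.

Suppose that $g$ has degree 2. If $\rho\bar h'+h'\bar\rho=0$, then $\rho(G)/h'(G)$ is independent of $G$. It is then a holomorphic anti-invariant section of $\OO_B(2\cdot0)$, hence zero. So $(h',\xi)$ determines the surface, and by Lemma \ref{finite} each $\xi$ occurs finitely often.

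Let $h$ be $h'$ with the base point $0$ added. Then $([h],[\xi])\in Z^\sharp$, because \eqref{E2} is \eqref{E1} at $z=0$. A family of dimension $\ge2$ would give a set $T$ as in Proposition \ref{unique}, all of whose pencils have a base point. This is impossible, since $\GG T$ contains the point (c).
\end{proof}

\begin{theorem}\label{nonsplit}
The surfaces of nonsplit type form an irreducible connected component $\M_5$ of $\M^{4,3}_{1,1}$, of dimension $3$.
\end{theorem}
\begin{proof}
Let $B$ vary over an irreducible modular curve of sufficiently high level. The total space of the sets $Z$ is locally defined by 10 equations in a smooth variety of dimension 13. By Proposition \ref{Z}, each of its components has dimension 3 and dominates the modular curve, and $\GG$ permutes these components transitively. By section 2.3, every nonhyperelliptic surface in $\M_5$ comes from this total space, and from only finitely many of its points. So these surfaces form an irreducible set of dimension 3. By Lemma \ref{hyp}, the rest of $\M_5$ has dimension $\le2$.

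For surfaces with $q=1$, every irreducible component of the moduli space has dimension at least $10\chi-2K^2+p_g$ (\cite{Ran,Cle}; see the introduction of \cite{Pig}). Here this bound is 3. Since $\M_5$ is open, it is irreducible of dimension 3.

It remains to show that $\M_5$ is closed. If not, a one-parameter family of nonhyperelliptic surfaces in $\M_5$ specializes to a surface of split type. The pairs $([h],[\xi])$ have a limit, which satisfies \eqref{E1}. Each $h$ lies in the kernel of $\W_p\to\V_p$, hence so does the limit. By Proposition \ref{split}, the limit lies in $\E_G$ for a nonexceptional $G$. Then \eqref{E1} gives $\xi(G,G)=0$, contradicting Lemma \ref{factor}(ii).
\end{proof}

Theorem \ref{main} now follows from Theorems \ref{dec}, \ref{splitthm} and \ref{nonsplit}. Its last assertion is proved in \cite{Lin} for $\M_1$ and $\M_2$, and was obtained above for the other three components.

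\end{document}
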